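\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bG{\mathbf{G}}
\def\cH{\mathcal{H}}
\def\Dol{\mathrm{Dol}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title[Density of variations of Hodge structure]{Zariski density of variations of Hodge structure in character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that complex variations of Hodge structure are Zariski dense in every irreducible component of the character variety of a smooth projective variety which contains no reducible local system, and we give a quasiprojective version. We also show that density fails in general. There is a smooth projective surface whose character variety has the Markoff cubic as a component, and at most five points of this component underlie variations of Hodge structure.
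\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Simpson proved \cite{S92} that every complex local system on a smooth projective variety $X$ can be deformed to one underlying a polarizable complex variation of Hodge structure ($\bC$-VHS). Mochizuki \cite{Moc} extended this to quasiprojective varieties. These theorems reduce deformation invariant statements about local systems to Hodge theory. Many statements of interest are only Zariski closed, and for those one would need the $\bC$-VHS to be Zariski dense in the character variety $M_B(X,r)$. This holds in rank one and on curves, because unitary local systems are then already dense.

Budur--Wang \cite{BW} and Esnault--Kerz \cite{EK} conjectured the stronger statement that local systems of geometric origin are dense. Landesman--Litt \cite{LL} disproved it on very general curves. Since $\bC$-VHS are dense on curves, their examples leave the Hodge-theoretic part of the conjecture open. In the positive direction, Esnault--Kerz \cite{EK} proved the density of local systems with quasiunipotent local monodromy. Bakker--Brunebarbe--Tsimerman \cite{BBT} showed that every irreducible component of the Betti stack contains a $\bC$-VHS and that the artinian thickenings of these points carry mixed variations, extending work of Eyssidieux--Simpson \cite{ES}. This gives density of the thickened points, but says nothing about the density of the points themselves.

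Our first main result is that the points themselves are dense on components that avoid the reducible locus.

\begin{thm}\label{thm:dense}
Let $X$ be a smooth projective variety and $Z$ an irreducible component of $M_B(X,r)$ which contains no reducible local system. Then the local systems underlying a $\bC$-VHS are Zariski dense in $Z$.
\end{thm}

Nothing is assumed about the dimension of $X$, the singularities of $M_B(X,r)$, or the existence of unitary points on $Z$. The proof gives a sharper statement. Let $V\mapsto t\cdot V$ be the action of $t\in\bC^*$ on $M_B(X,r)$ obtained by scaling the Higgs field.

\begin{thm}\label{thm:criterion}
Let $X$ be a smooth projective variety and $Z$ an irreducible component of $M_B(X,r)$ of dimension $d$ whose general point is irreducible. Let $Z^{\mathrm{VHS}}\subset Z$ be the set of irreducible local systems underlying a $\bC$-VHS. Then $Z^{\mathrm{VHS}}$ has real dimension at most $d$, and the following are equivalent.
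\begin{enumerate}
\item The set of $V\in Z$ for which $\lim_{t\to0}t\cdot V$ is irreducible has nonempty interior in the euclidean topology of $Z$.
\item $Z^{\mathrm{VHS}}$ has real dimension $d$.
\item $Z^{\mathrm{VHS}}$ contains a totally real submanifold of real dimension $d$.
\end{enumerate}
If these conditions hold, then $Z^{\mathrm{VHS}}$ is Zariski dense in $Z$.
\end{thm}

Deforming a representation to a $\bC$-VHS may enlarge its kernel. On the components above this can be avoided.

\begin{cor}\label{cor:faithful}
Suppose $Z$ satisfies the conditions of Theorem \ref{thm:criterion}. Then $Z$ contains a $\bC$-VHS whose monodromy has kernel $\bigcap_{V\in Z}\ker\rho_V$. In particular, if $Z$ contains a faithful representation of $\pi_1(X)$, then it contains a $\bC$-VHS with faithful monodromy.
\end{cor}

Our second main result is that $\bC$-VHS are not Zariski dense in general.

\begin{thm}\label{thm:markoff}
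There is a smooth projective surface $X$ and a connected component $Z$ of $M_B(X,2)$ with the following properties.
\begin{enumerate}
\item $Z$ is isomorphic to the Markoff surface $x^2+y^2+z^2+xyz=0$.
\item $Z$ has exactly one reducible point, and the algebraic monodromy group of a general point contains $\SL_2$.
\item At most five points of $Z$ underlie a $\bC$-VHS.
\end{enumerate}
\end{thm}

Thus a single reducible point can invalidate the conclusion of Theorem \ref{thm:dense}, and the thickenings in \cite{BBT} cannot be omitted. Taking products gives components of every positive even dimension with only finitely many $\bC$-VHS (Corollary \ref{cor:products}). We do not decide whether density holds when the conditions of Theorem \ref{thm:criterion} fail and $Z^{\mathrm{VHS}}$ is infinite, since a real analytic set of small dimension may still be Zariski dense.

For quasiprojective varieties it is enough to exclude reducible points for general values of the local eigenvalues.

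\begin{thm}\label{thm:open}
Let $X=\bar X\setminus\bigcup_iD_i$ be the complement of a simple normal crossing divisor in a smooth projective variety, let $\gamma_i$ be a loop around $D_i$, and let $Z$ be an irreducible component of $M_B(X,r)$. Assume that for all $V$ in a dense Zariski open subset of $Z$:
\begin{enumerate}
\item each $\rho_V(\gamma_i)$ is semisimple;
\item no reducible point of $Z$ has the same characteristic polynomials as $V$ on all of the $\gamma_i$.
\end{enumerate}
Then $\bC$-VHS with finite local monodromy are Zariski dense in $Z$.
\end{thm}

The proof of Theorem \ref{thm:criterion} has two ingredients.

\subsection{Linearity of the branches}
By Goldman--Millson \cite{GM} and Simpson \cite{S92,S94}, the germ of the moduli space at an irreducible local system $V$ is a quadratic cone in $H^1(X,\End V)$. The harmonic metric makes this vector space quaternionic, and each irreducible component of the cone is a quaternionic linear subspace (Proposition \ref{prop:linear}). This is the local picture suggested by the hyperk\"ahler structure of Hitchin \cite{Hit} and Fujiki \cite{Fuj}, together with Verbitsky's theorem that the normalization of a hyperk\"ahler variety is smooth \cite{Ver}. We give a direct proof from the Jacobi identity and the Hodge--Riemann relations.

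\subsection{Symmetry of the weights}
At a fixed point of the $\bC^*$-action, the quaternionic structure exchanges the weights $P$ and $1-P$ on each branch. On curves this symmetry goes back to Hitchin \cite{Hit}. At the limit of a general orbit there are no negative weights, so only $0$ and $1$ occur, and the fixed locus has half the dimension of $Z$. It is complex on the Higgs side, but we check that it is totally real in the character variety. It is therefore contained in no proper subvariety of $Z$.

\subsection{Outline}
In Section \ref{sect:cone} we study the quadratic cone, and in Section \ref{sect:fixed} the fixed locus and its image in the character variety. In Section \ref{sect:proofs} we prove Theorems \ref{thm:dense} and \ref{thm:criterion} and Corollary \ref{cor:faithful}. In Section \ref{sect:open} we pass to orbifolds and deduce Theorem \ref{thm:open}. In Section \ref{sect:markoff} we prove Theorem \ref{thm:markoff}.

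\subsection{Notation}
Varieties are over $\bC$, and smooth varieties are connected. For a finitely generated group $\Gamma$, the points of $M_B(\Gamma,r)$ are the semisimple representations of rank $r$. We set $M_B(X,r)=M_B(\pi_1(X),r)$ and write $\rho_V$ for the monodromy of $V$. Components always carry the reduced structure. A real submanifold of an affine variety is totally real if its tangent spaces contain no complex line.

We write $M_\Dol(X,r)$ for the quasiprojective moduli space of semistable Higgs bundles of rank $r$ with vanishing rational Chern classes. We use the following results of Corlette and Simpson \cite{Cor,S92,S94}. Harmonic metrics give a homeomorphism
\[
h_X\colon M_\Dol(X,r)\longrightarrow M_B(X,r)
\]
which matches stable Higgs bundles with irreducible local systems. The action $t\cdot(E,\theta)=(E,t\theta)$ is algebraic and commutes with pullback, and every orbit has a limit as $t\to0$. The fixed points are the systems of Hodge bundles, and they correspond to the local systems underlying a $\bC$-VHS.

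\section{The quadratic cone at an irreducible local system}\label{sect:cone}

Throughout this section $X$ is smooth projective of dimension $n$ with K\"ahler form $\omega$. We fix an irreducible local system $V$ with harmonic metric $h$ and Higgs bundle $(E,\theta)$.

\subsection{Harmonic forms}
We recall some facts from \cite[\S\S1--2]{S92}. On forms with values in $\End V$, the flat connection splits as $D=D'+D''$, where $D'=\partial+\theta^*$ and $D''=\bar\partial+\theta$. These operators satisfy the K\"ahler identities. Hence $D$, $D'$ and $D''$ have the same spaces $\cH^k$ of harmonic forms, and the operator $\Lambda$ preserves harmonic forms. The space $\cH^k$ computes both $H^k(X,\End V)$ and the $D''$-cohomology. Since $V$ is irreducible, $\cH^0$ consists of the constant scalars.

For a scalar form $\alpha$ of type $(p,q)$ and an endomorphism $A$ with adjoint $A^*$, set
\[
j(\alpha\otimes A)=(-1)^q\,\bar\alpha\otimes A^*.
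\]
This is an antilinear isometry. Write $[\alpha\otimes A,\beta\otimes B]=\alpha\wedge\beta\otimes[A,B]$, which is symmetric on $1$-forms. From $[A,B]^*=-[A^*,B^*]$ we get
\begin{equation}\label{eq:j}
j^2=(-1)^{p+q},\qquad jD''=-D'j,\qquad jD'=D''j,\qquad j[x,y]=-[jx,jy].
\end{equation}
In particular $j$ preserves harmonic forms and commutes with harmonic projection.

For $x,y\in\cH^1$, let $\{x,y\}\in\cH^2$ be the harmonic projection of $[x,y]$, and set
\[
C=\{x\in\cH^1:\{x,x\}=0\}.
\]

\begin{lem}\label{lem:identity}
For every $x\in\cH^1$ we have $\|\{x,x\}\|^2=2\,\|\{x,jx\}\|^2$.
\end{lem}

\begin{proof}
For $x,y\in\cH^1$ the form $\{x,y\}$ is trace-free. So $\Lambda\{x,y\}$ is a trace-free element of $\cH^0$, hence zero, and $\{x,y\}$ is primitive. If $n=1$ it therefore vanishes and there is nothing to prove.

Assume $n\geq2$. For $2$-forms $\mu,\nu$ put $Q(\mu,\nu)=\int_X\tr(\mu\wedge\nu)\wedge\omega^{n-2}$. On $D$-closed forms, $Q$ depends only on the cohomology classes. The pointwise Hodge--Riemann relations are positive in types $(2,0)$ and $(0,2)$, and negative on primitive forms of type $(1,1)$. The sign in the definition of $j$ corrects for this, so
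\begin{equation}\label{eq:HR}
Q(\mu,j\mu)=(n-2)!\,\|\mu\|^2\qquad\text{for primitive }\mu.
\end{equation}

For $1$-forms $x,y$ the Jacobi identity reads $[[x,x],y]+2[[x,y],x]=0$. Pairing with $y$ and using the invariance of the trace gives
\[
Q(\{x,x\},\{y,y\})+2\,Q(\{x,y\},\{x,y\})=0\qquad(x,y\in\cH^1).
\]
Take $y=jx$. By \eqref{eq:j} we have $\{jx,jx\}=-j\{x,x\}$ and $j\{x,jx\}=\{x,jx\}$. The lemma now follows from \eqref{eq:HR}.
\end{proof}

\begin{prop}\label{prop:linear}
Every irreducible component $W$ of $C$ is a linear subspace of $\cH^1$, and $jW=W$.
\end{prop}

\begin{proof}
By \eqref{eq:j} we have $jC=C$, so $jW$ is also a component of $C$. Both $W$ and $jW$ are cones. The set $\{(x,jx):x\in W\}$ is the graph of an antiholomorphic isomorphism. At smooth points it is thus a totally real submanifold of $W\times jW$ of half the real dimension, and so it is Zariski dense. By Lemma \ref{lem:identity} the bilinear map $\{\cdot,\cdot\}$ vanishes on this graph. Hence it vanishes on $W\times jW$.

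It follows that $W+jW\subset C$. The closure of $W+jW$ is irreducible and contains both $W$ and $jW$. Therefore $W=jW=W+W$, and the cone $W$ is a linear subspace.
\end{proof}

\subsection{Branches of the Dolbeault moduli space}
The Zariski tangent space of the scheme $M_\Dol(X,r)$ at $(E,\theta)$ is $\cH^1$, where $x$ corresponds to the first order deformation $D''+\epsilon x$. By \cite[\S10]{S94}, the formal germ of this scheme at the stable point $(E,\theta)$ is isomorphic to the germ at $0$ of the scheme $\{x,x\}=0$. By Artin approximation the same holds for analytic germs.

\begin{cor}\label{cor:branches}
The analytic branches of $M_\Dol(X,r)$ at $(E,\theta)$ are smooth, and their tangent spaces are the components of $C$.
\end{cor}

\begin{proof}
Smoothness follows from Proposition \ref{prop:linear}. Let $C'$ be the union of the tangent spaces of the branches. A vector $x\in C'$ extends to second order, so its obstruction $\{x,x\}$ vanishes and $C'\subset C$. The isomorphism of germs shows that $C'$ is the image of $C$ under a linear automorphism of $\cH^1$. By noetherianity, $C'=C$.
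\end{proof}

\section{Fixed points of the \texorpdfstring{$\bG_m$}{Gm}-action}\label{sect:fixed}

Let $Z$ be a component of $M_B(X,r)$ of dimension $d$ whose general point is irreducible. In this section we compute the dimension of the fixed locus in $Z$ and show that it is totally real.

\subsection{A smooth model}
The irreducible components of a complex algebraic variety are the closures of the connected components of the locus where it is a topological manifold; see \cite[\S7.5]{BBT}. Hence $Z_\Dol=h_X^{-1}(Z)$ is an irreducible component of $M_\Dol(X,r)$ of dimension $d$. It is preserved by the connected group $\bG_m$.

Let $\nu\colon N\to Z_\Dol^s$ be the normalization of the stable locus of $Z_\Dol$. By Corollary \ref{cor:branches}, $N$ is smooth. Moreover, for each $u\in N$ the derivative of $\nu$ identifies $T_uN$ with a $j$-stable subspace of the space $\cH^1$ attached to $\nu(u)$. The action of $\bG_m$ lifts to $N$. As $\nu$ is finite, the fixed locus $N^{\bG_m}$ is the preimage of the fixed locus of $Z^s_\Dol$. It is smooth and has finitely many components.

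\begin{lem}\label{lem:weights}
Let $u\in N^{\bG_m}$, and let $T_uN=\bigoplus_PT^P$ be the decomposition into weight spaces. Then $jT^P=T^{1-P}$. In particular $\dim T^0\leq d/2$, with equality if and only if $T^P=0$ for all $P<0$.
\end{lem}

\begin{proof}
Write $\nu(u)=(E,\theta)$. There is an orthogonal decomposition $E=\bigoplus E^k$ with $\theta(E^k)\subset E^{k-1}\otimes\Omega^1_X$. Let $g_t$ act on $E^k$ by $t^k$, so that $g_t(t\theta)g_t^{-1}=\theta$. Then $t$ acts on tangent vectors by
\[
x^{1,0}+x^{0,1}\longmapsto g_t\,(t\,x^{1,0}+x^{0,1})\,g_t^{-1}.
\]
Thus a $1$-form of type $(p,q)$ with values in $\Hom(E^k,E^{k+a})$ has weight $P=p+a$. Its image under $j$ has weight $q-a=1-P$. This proves the first claim. It follows that $d=2\sum_{P\leq0}\dim T^P$, which gives the second.
\end{proof}

\subsection{The derivative of the correspondence}
We regard $M_B(X,r)$ as a closed subscheme of an affine space. Its Zariski tangent space at an irreducible $V$ is $H^1(X,\End V)=\cH^1$.

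\begin{lem}\label{lem:derivative}
The map $\phi=h_X\circ\nu\colon N\to M_B(X,r)$ is $C^\infty$. Its derivative at $u\in N$ is $x\mapsto x+jx$.
\end{lem}

\begin{proof}
Near $u$, the map $\nu$ is induced by a family of stable Higgs bundles. We write this family as smoothly varying operators $D''_s$ on a fixed $C^\infty$ bundle. The linearization of the Hermitian--Einstein equation in the metric is the Laplacian on self-adjoint endomorphisms. Its kernel and cokernel are the constant scalars, and the component of the equation along the cokernel vanishes because the degree is zero. By the implicit function theorem and the uniqueness of harmonic metrics up to scale, the harmonic metrics $h_s$ can be chosen to depend smoothly on $s$. So do the flat connections $D_s$, and hence $\phi$ is smooth.

Now take a real curve through $u$ with tangent vector $x\in\cH^1$. After a change of gauge, the derivative of $D''_s$ along it is $x$. Write the derivative of $h_s$ as $h(k\,\cdot,\cdot)$. If the metric is kept fixed, the derivative of $D'_s$ is
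\[
(x^{1,0})^*-(x^{0,1})^*=jx.
\]
The variation of the metric contributes $D'k$. So the derivative of $D_s$ is $x+jx+D'k$, and this form is $D$-closed because each $D_s$ is flat. As $x+jx$ is harmonic, we get $D''D'k=0$. The K\"ahler identities then give $D'k=0$.
\end{proof}

\begin{cor}\label{cor:real}
Let $F$ be a component of $N^{\bG_m}$ of complex dimension $f$. Then $\phi|_F$ is a totally real immersion. The image of any nonempty euclidean open subset of $F$ has Zariski closure of dimension at least $2f$.
\end{cor}

\begin{proof}
The tangent space of $F$ at $u$ is $T^0$. By Lemmas \ref{lem:weights} and \ref{lem:derivative}, its image is $\{x+jx:x\in T^0\}$. This is a real form of $T^0\oplus T^1$, which has complex dimension $2f$. The first claim follows.

Let $U\subset F$ be nonempty and open, and let $Y$ be the Zariski closure of $\phi(U)$. Since $\phi(U)$ is not contained in the singular locus of $Y$, some nonempty open subset of $U$ maps to the smooth locus. At such a point the tangent space of $Y$ contains $T^0\oplus T^1$.
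\end{proof}

\section{Proof of Theorem \ref{thm:dense}, Theorem \ref{thm:criterion} and Corollary \ref{cor:faithful}}\label{sect:proofs}

We keep the notation of Section \ref{sect:fixed}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The set $Z^{\mathrm{VHS}}$ is homeomorphic to $\nu(N^{\bG_m})$. Its real dimension is therefore the maximum of $2\dim F$ over the components $F$ of $N^{\bG_m}$, and this is at most $d$ by Lemma \ref{lem:weights}. By the same lemma, (2) holds if and only if some $F$ has no negative weights.

The variety $N$ is smooth and quasiprojective. By the theorem of Bia\l{}ynicki-Birula \cite{BB}, the set $N_F^+$ of points whose limit as $t\to0$ exists and lies in $F$ is a locally closed subvariety of dimension $\sum_{P\geq0}\dim T^P$.

A point of $Z_\Dol$ with a stable limit is itself stable, since the stable locus is open and invariant. As $\nu$ is finite, the points of $Z$ with an irreducible limit are exactly those of $\bigcup_F\phi(N_F^+)$. So (1) holds if and only if $\dim N_F^+=d$ for some $F$, that is, if and only if some $F$ has no negative weights. Thus (1) and (2) are equivalent.

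Clearly (3) implies (2). If (2) holds, take $F$ with $2\dim F=d$. Corollary \ref{cor:real} gives (3) and shows that $\phi(F)$ is Zariski dense in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The set $Z$ is closed and $\bC^*$-stable, so it contains the limit of each of its points. All these limits are irreducible by hypothesis, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
For $\gamma\in\pi_1(X)$ let $Z_\gamma=\{V\in Z:\rho_V(\gamma)=1\}$. A semisimple representation $\rho$ kills $\gamma$ if and only if $\tr\rho(\gamma\delta)=\tr\rho(\delta)$ for all $\delta$. So $Z_\gamma$ is Zariski closed.

Take $F$ with $2\dim F=d$. If $Z_\gamma\neq Z$, then $F\cap\phi^{-1}(Z_\gamma)$ has empty interior in $F$ by Corollary \ref{cor:real}. By Baire's theorem some $u\in F$ avoids all of these countably many closed sets. Then $\phi(u)$ is the required variation.
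\end{proof}

\section{Orbifolds and quasiprojective varieties}\label{sect:open}

In this section we transfer Theorem \ref{thm:dense} to orbifolds and combine it with the density theorem of Esnault--Kerz.

\subsection{Orbifolds}
Let a finite group $G$ act on a smooth projective variety $Y$, and let $\Gamma$ be the fundamental group of the orbifold $[Y/G]$. Representations of $\Gamma$ are the same as $G$-equivariant local systems on $Y$. The following construction is standard.

\begin{lem}\label{lem:orbifold}
There is a smooth projective surface $X$ with $\pi_1(X)\cong\Gamma$ such that a semisimple representation of $\Gamma$ underlies a $\bC$-VHS on $X$ if and only if it underlies a $G$-equivariant $\bC$-VHS on $Y$.
\end{lem}

\begin{proof}
By Serre \cite{Ser}, $G$ acts freely on a simply connected smooth projective surface $S$. Then $X'=(Y\times S)/G$ is smooth projective with fundamental group $\Gamma$. A $\bC$-VHS on $S$ is constant, by the theorem of the fixed part. So $\bC$-VHS on $X'$ correspond to $G$-equivariant $\bC$-VHS on $Y$.

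Let $X\subset X'$ be a surface cut out by general hyperplane sections. By the Lefschetz theorem $\pi_1(X)=\pi_1(X')$. Restriction $M_B(X',r)\to M_B(X,r)$ is then a $\bC^*$-equivariant bijection, so it matches the fixed points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}
Let $Z^\circ\subset Z$ be a dense Zariski open subset on which (1) and (2) hold and which meets no other component of $M_B(X,r)$. By \cite{EK}, local systems with quasiunipotent local monodromy are Zariski dense in $M_B(X,r)$, and hence in $Z^\circ$. It therefore suffices to show that each such $V\in Z^\circ$ lies in the Zariski closure of the set of $\bC$-VHS in $Z$ with finite local monodromy. By (1), there is an $m\geq1$ such that $\rho_V(\gamma_i)^m=1$ for all $i$.

By Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM}, there is a finite Galois cover $Y\to\bar X$ with $Y$ smooth whose ramification index $e_i$ over each $D_i$ is divisible by $m$. Let $G$ be its group, and let $B$ be the union of the other components of the branch divisor. The orbifold group $\Gamma$ of $[Y/G]$ surjects onto
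\[
\Gamma_0=\pi_1(X)/\langle\!\langle\gamma_i^{e_i}\rangle\!\rangle.
\]
The kernel is normally generated by the loops around $B$, which have finite order in $\Gamma$. Hence $M_B(\Gamma_0,r)$ is a union of connected components of $M_B(\Gamma,r)$. It is also closed in $M_B(X,r)$, and it contains $V$.

Let $Z'$ be an irreducible component of $M_B(\Gamma_0,r)$ through $V$. Then $Z'\subset Z$, by the choice of $Z^\circ$. The characteristic polynomials of the $\gamma_i$ are constant on $Z'$, so by (2) $Z'$ has no reducible point. By Lemma \ref{lem:orbifold} and Theorem \ref{thm:dense}, the points underlying $G$-equivariant $\bC$-VHS on $Y$ are Zariski dense in $Z'$.

Each of these variations descends to $X\setminus B$, with trivial monodromy around $B$ and finite monodromy around the $D_i$. By Griffiths' removable singularity theorem \cite[\S9]{Gri}, it extends to a $\bC$-VHS on $X$. \qed

\section{The Markoff surface}\label{sect:markoff}

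We now prove Theorem \ref{thm:markoff}. Let
\[
\Gamma=\langle c_1,c_2,c_3,c_4\mid c_k^4=1,\ c_1c_2c_3c_4=1\rangle
\]
be the fundamental group of $\bP^1$ with four orbifold points $p_1,\dots,p_4\in\bC$ of order $4$. This orbifold is $[Y/G]$, where $Y$ is the smooth projective curve $w^4=\prod_k(\xi-p_k)$ and $G=\bZ/4$. Let $X$ be the surface given by Lemma \ref{lem:orbifold}.

Let $Z\subset M_B(\Gamma,2)=M_B(X,2)$ be the locus where every $\rho(c_k)$ has eigenvalues $1$ and $i$. It is open and closed, since the $c_k$ have finite order.

\subsection{The component}

\begin{lem}\label{lem:cubic}
$Z$ is isomorphic to the surface $x^2+y^2+z^2+xyz=0$. The origin is its only reducible point and its only unitary point. The algebraic monodromy group of a general point contains $\SL_2$.
\end{lem}

\begin{proof}
Let $\zeta=e^{\pi i/4}$. Put $A_k=\zeta^{-1}\rho(c_k)$ for $k\leq3$, and $A_4=-\zeta^{-1}\rho(c_4)$. This identifies $Z$ with the character variety of quadruples in $\SL_2(\bC)$ with $A_1A_2A_3A_4=1$ and traces
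\[
(a,b,c,d)=(\sqrt2,\sqrt2,\sqrt2,-\sqrt2).
\]
By the theorem of Fricke (see \cite{BG}), the functions $x=\tr A_1A_2$, $y=\tr A_2A_3$ and $z=\tr A_3A_1$ identify this variety with the cubic
\begin{align*}
x^2+y^2+z^2+xyz={}&(ab+cd)x+(ad+bc)y+(ac+bd)z\\
&+4-a^2-b^2-c^2-d^2-abcd.
\end{align*}
The right side vanishes for our traces.

A character of $\Gamma$ sending each $c_k$ to $1$ or $i$ takes the same value on all four generators. So there is exactly one reducible point, given by $\rho(c_k)=\operatorname{diag}(1,i)$ for all $k$. It is the origin.

At a unitary point $x,y,z\in[-2,2]$. Then $|xyz|\leq2|xy|\leq x^2+y^2$, and the equation forces $z=0$ and then $x=y=0$.

Finally, the $\rho(c_k)$ have nonzero trace, so none of them exchanges two lines. Hence an irreducible point of $Z$ does not preserve a pair of lines. If its algebraic monodromy group does not contain $\SL_2$, its projective image is therefore tetrahedral, octahedral or icosahedral. There are only finitely many such points.
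\end{proof}

\subsection{The variations}
In the next proof, the degree of an equivariant line bundle or divisor on $Y$ means its usual degree divided by $|G|$. Thus $\deg K_Y=-2+4\cdot\frac34=1$.

Every equivariant line bundle on $Y$ is a tensor product of a pullback from $\bP^1$ and powers of the ideal sheaves of the four ramification points. Hence it is determined by its degree and its four isotropy characters. If the four characters agree, then its degree is an integer.

\begin{prop}\label{prop:four}
At most four nonunitary points of $Z$ underlie a $G$-equivariant $\bC$-VHS on $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cubic} such a variation is irreducible. Its Higgs bundle is therefore a sum $L\oplus M$ of equivariant line bundles, with a nonzero equivariant map $\theta\colon L\to M\otimes K_Y$. The curvature formula for Hodge bundles gives $\deg L=-\deg M>0$. So the zero divisor of $\theta$ is invariant, effective and of degree
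\[
1-2\deg L<1.
\]
A free orbit has degree $1$. Hence $\theta$ vanishes only at the ramification points, with multiplicities $b_k$ satisfying $\sum_kb_k<4$.

Near the $k$th ramification point, $w$ is a coordinate and $\theta$ is a unit multiple of $w^{b_k}dw$. The two isotropy characters on $L\oplus M$ are those of the local monodromy. As an unordered pair they are the same for all $k$, and their ratio has order $4$. The invariance of $\theta$ therefore forces $b_k+1$ to be odd, so $b_k\in\{0,2\}$. Moreover, the value of $b_k$ determines which of the two characters occurs on $L$.

If all $b_k$ were $0$, the four isotropy characters of $L$ would agree, and yet $\deg L=1/2$. This is impossible. So exactly one $b_k$ equals $2$, and $\deg L=1/4$.

For each of the four choices of this $k$, the degrees and isotropy characters of $L$ and $M$ are determined. Hence so are $L$ and $M$. The map $\theta$ is determined by its divisor up to a scalar, and rescaling it does not change the isomorphism class of $(L\oplus M,\theta)$. The equivariant Higgs bundle determines the representation, so there are at most four.
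\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markoff}]
The cubic is irreducible, so $Z$ is a connected component of $M_B(X,2)$. Parts (1) and (2) are Lemma \ref{lem:cubic}. Part (3) follows from Lemma \ref{lem:orbifold}, Lemma \ref{lem:cubic} and Proposition \ref{prop:four}.
\end{proof}

\begin{cor}\label{cor:products}
For every $k\geq1$ there is a smooth projective surface $X_k$ and an irreducible component of $M_B(X_k,2^k)$ of dimension $2k$, with irreducible general point, which contains at most $5^k$ points underlying a $\bC$-VHS.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:orbifold} to the action of $G^k$ on $Y^k$, so that $\pi_1(X_k)=\Gamma^k$. The external tensor product $Z^k\to M_B(\Gamma^k,2^k)$ is a closed immersion, because the character of each factor is recovered, up to a constant multiple, by restriction. The same holds for any product of connected components of character varieties of $\Gamma$ whose ranks multiply to $2^k$.

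Every irreducible representation of $\Gamma^k$ is uniquely an external tensor product of irreducible representations of $\Gamma$. So the images of these finitely many products partition the irreducible locus of $M_B(\Gamma^k,2^k)$ into closed subsets. It follows that the image of $Z^k$ is an irreducible component.

Suppose $V_1\boxtimes\dots\boxtimes V_k$ underlies a $\bC$-VHS. Its restriction to the $l$th factor is a sum of copies of $V_l$, so $V_l$ is fixed by $\bC^*$. By Theorem \ref{thm:markoff} there are at most five choices for each $V_l$.
\end{proof}

\end{document}
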